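\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\boldsymbol\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\pp}{\mathbf p}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\arcosh}{arcosh}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title[Relative error bounds for narrow escape]{The Two-Dimensional Narrow Escape Problem with Arbitrarily Many Windows: Relative Error Bounds from Every Starting Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

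\begin{abstract}
We consider a Brownian particle which is reflected on the boundary of a smooth planar domain and escapes through $N$ small windows. Let $\eta_k$ be the size of the $k$-th window divided by its distance to the others. We prove that the mean escape time and each escape location probability are determined by a linear system of size $N+1$, up to a factor $\exp(\pm C\sum_k\eta_k^2)$. The estimate holds from every starting point, and $C$ does not depend on the number, positions or relative sizes of the windows. The exponent is optimal up to one logarithmic factor. In particular, we obtain the asymptotic equivalent of the probability of escaping through a window which is arbitrarily smaller than the others. This answers a question of Delande, Leli\`evre, Nectoux and Normand.

\medskip
\noindent\textbf{Keywords.} Narrow escape problem, reflected Brownian motion, harmonic measure, point interactions, mixed boundary value problems.\\
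\textbf{AMS classification.} 35J25, 35C20, 60J65, 31A15.
\end{abstract}

\section{Introduction}

\subsection{The narrow escape problem}
A receptor diffusing on a cell membrane may be held for a long time in a region whose border has only a few small gaps. Holcman and Schuss \cite{HS} modelled this by a Brownian motion which is reflected on the border, except on some absorbing windows. One then asks how long the particle stays and which window it takes.

When the windows are numerous or of very different sizes, most escape probabilities are small, and an approximation with an additive error may say nothing about them. This paper gives approximations with a small \emph{relative} error.

\subsection{The mathematical formulation}
Let $\Omega\subset\R^2=\C$ be a bounded connected open set with $\mathcal C^\infty$ boundary. Let $(X_t)_{t\ge0}$ be the diffusion with generator $\Delta$ and normal reflection on $\partial\Omega$. The windows $\Sigma_1,\dots,\Sigma_N\subset\partial\Omega$ are nonempty compact sets which are regular for the Dirichlet problem in the plane, for instance finite unions of nondegenerate closed arcs. We set
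\[
\tau=\inf\Big\{t\ge0: X_t\in\bigcup_k\Sigma_k\Big\},\qquad \ee(x)=\E_x[\tau],\qquad \pp_i(x)=\P_x[X_\tau\in\Sigma_i].
\]

Let $\capa$ denote logarithmic capacity, and let $\mu_k$ be the equilibrium measure of $\Sigma_k$. The windows are described by distinct centres $x_k\in\partial\Omega$, radii $\e_k>0$ and effective radii $c_k>0$ such that
\begin{equation}\label{W}
\Sigma_k\subset\overline B(x_k,\e_k),\qquad \Big|\ln\frac{\capa\Sigma_k}{c_k}\Big|\le C_0\e_k^2,\qquad \Big|\int(y-x_k)\,d\mu_k(y)\Big|\le C_0\e_k^2 .
\end{equation}
This does not restrict their shapes. For a small window one may always take $c_k=\capa\Sigma_k$, take $\e_k$ equal to twice its diameter, and let $x_k$ be the point of $\partial\Omega$ nearest to the barycentre of $\mu_k$. The usual windows
\begin{equation}\label{arcs}
\Sigma_k=\partial\Omega\cap\overline B(x_k,\e_k)
\end{equation}
satisfy \eqref{W} with $c_k=\e_k/2$ (Lemma \ref{le.chart}), and we always make this choice for them. In both cases $C_0$ depends only on $\Omega$.

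We measure smallness by the following quantities:
\begin{gather*}
d_k=\min\big(\{1\}\cup\{|x_j-x_k|:j\ne k\}\big),\qquad \eta_k=\frac{\e_k}{d_k},\qquad L_k=\ln\frac{d_k}{c_k},\\
\eta=\max_k\eta_k,\qquad \Theta=\sum_{k=1}^N\eta_k^2,\qquad \Lambda=\max_k\eta_k^2L_k .
\end{gather*}
For the arcs \eqref{arcs} and small $\eta$, one has $\Lambda=\eta^2\ln(2/\eta)$.

\subsection{Existing results and purpose of this work}

\subsubsection{Related literature on the narrow escape problem}
Consider the arcs \eqref{arcs} with fixed centres. Put $\be=(\e_1,\dots,\e_N)$ and
\begin{equation}\label{K}
K_k=\frac1{|\ln(\e_k/2)|},\qquad S=\sum_kK_k,\qquad \Omega_{\be}=\Omega\setminus\bigcup_k\overline B(x_k,K_k).
\end{equation}
The work closest to ours is that of Delande, Leli\`evre, Nectoux and Normand \cite{DLNN}. They expand $\ee$ and $\pp_i$ on $\Ob_{\be}$, with additive errors $O(S^{1-\delta})$ and $O(S^{2-\delta})$ respectively. They deduce an equivalent of $\pp_i$ under the condition $S^{3-\delta}/K_i\to0$. They note that their expansions can be continued to any finite order, and they leave open the regime $K_i=O(S^\infty)$.

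For a particle started from the quasi-stationary distribution, high order expansions in the $K_k$ are due to Carillo, Leli\`evre, Normand and Vaes \cite{CLNV}. Higher dimensions are treated in \cite{CLNSV,Ca}, for a fixed number of fixed centres and with additive errors on the probabilities. Rigorous expansions of the mean escape time for finitely many windows go back to \cite{AKKL,CF}. The disk with one window is solved exactly in \cite{CC}.

The linear system \eqref{sys} below is not new. It comes from the summation of logarithms of Ward, Henshaw and Keller \cite{WHK}. It was derived by formal matched asymptotics in \cite{PWPK} for the mean escape time, and by Grebenkov and Ward \cite{GW} for the probabilities, following \cite{CBMV}. The derivation in \cite{GW} assumes comparable sizes and mutual distances of order one. For many small inclusions, systems of this type are justified with additive errors in \cite{MM,CS}.

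\subsubsection{Purpose of this work and strategy}
\begin{enumerate}
\item[(A)] \emph{Objectives.} We prove nonasymptotic bounds on the accuracy of \eqref{sys}. The only smallness assumption is that each window is small compared with its own distance to the others.
\item[(B)] \emph{Strategy.} We start from the model in which every window is collapsed to a point. We then restore the windows one at a time, as in Lindeberg's replacement method \cite{Li}. Every intermediate model obeys a comparison principle. Combined with Harnack's inequality, this shows that restoring the $k$-th window multiplies the solution by $1+O(\eta_k^2)$. The local corrector used in this step is of the usual compound-asymptotics type, see \cite{MM}.
\item[(C)] \emph{Novelty.} To our knowledge, the new points are the relative form of the error, its uniformity in the configuration and in the starting point, and the matching example of Theorem \ref{th3}.
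\end{enumerate}

\subsection{Notation and main results}

\subsubsection{Some basic notation}
Unless stated otherwise, constants depend only on $\Omega$ and $C_0$.

For $z\in\partial\Omega$, let $\zeta_z(s)$ be the positively oriented arclength parametrization of $\partial\Omega$ with $\zeta_z(0)=z$. The component of $\partial\Omega$ through $z$ bounds a Jordan domain of the Riemann sphere which contains $\Omega$. By the Kellogg--Warschawski theorem \cite[Ch.~3]{Po}, the Riemann map of this domain onto a disk is smooth up to the boundary, with nonvanishing derivative there. Composing with a M\"obius map, we get a conformal map $\varphi_z$ onto the upper half-plane, normalized by
\begin{equation}\label{jet}
\varphi_z(\zeta_z(s))=s+O(s^3).
\end{equation}
For some $r_0=r_0(\Omega)$, it restricts to a chart from a neighbourhood of $z$ in $\Ob$ onto the closed upper half-disk of radius $r_0$. On this chart, uniformly in $z$, each derivative of $\varphi_z$ is bounded, and both $|\varphi_z'(x)|$ and $|\varphi_z(x)|/|x-z|$ lie in $[1/2,2]$.

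Set $\rho=\min(1/40,r_0/10)$ and
\[
w_k=\frac{\varphi_{x_k}}{\rho d_k},\qquad \gamma_k=\frac{c_k}{\rho d_k},\qquad \sigma_k=\frac{2\eta_k}{\rho},\qquad F_k=w_k(\Sigma_k)\subset[-\sigma_k,\sigma_k].
\]
The sets $\{|w_k|\le4\}\subset B(x_k,d_k/4)$ are pairwise disjoint. We write
\[
D_k=\{|w_k|<2\},\qquad A_k=\{2\le|w_k|\le3\},\qquad Q=\Ob\setminus\bigcup_kD_k .
\]
Near $x_k$ we identify functions of $x$ with functions of $w=w_k(x)$, and extend them by even reflection in the real axis.

Let $\nu_k$ be the equilibrium measure of $F_k$, and let
\[
g_k(w)=\int\ln|w-t|\,d\nu_k(t)-\ln\capa F_k
\]
be its Green function with pole at infinity. For $\phi$ continuous on $F_k$, let $\cE_k\phi$ be its bounded harmonic extension to $\C\setminus F_k$. Then $\cE_k\phi(\infty)=\int\phi\,d\nu_k$. We refer to \cite{Ra} for these notions. For an arc, $F_k$ is a segment, $\nu_k$ is its arcsine law, and $g_k$, $\cE_k$ are explicit through the Joukowski map.

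\subsubsection{The Neumann Green functions}
As in \cite{DLNN}, let $f_k(x)=\ln|x-x_k|+R_k(x)$, where
\[
\Delta R_k=-\frac{\pi}{|\Omega|}\ \text{ in }\Omega,\qquad \partial_nR_k=-\partial_n\ln|\cdot-x_k|\ \text{ on }\partial\Omega,\qquad R_k(x_k)=0 .
\]
The Neumann datum is a smooth function on $\partial\Omega\times\partial\Omega$. Hence $R_k$ is smooth on $\Ob$ and bounded uniformly in $x_k$.

Given $\lambda\ge0$ and $b\in\R^N$, we consider the following system for $(\chi,a)\in\R\times\R^N$:
\begin{equation}\label{sys}
\sum_{k=1}^Na_k=\frac{\lambda|\Omega|}{\pi},\qquad \chi+a_j\ln c_j+\sum_{k\ne j}a_kf_k(x_j)=b_j\quad(1\le j\le N).
\end{equation}
We set $U=\chi+\sum_ka_kf_k$. Near $x_k$ one has $U=a_k\ln(|w|/\gamma_k)+H_k(w)$, with $H_k$ continuous and $H_k(0)=b_k$. We remove the singularities of $U$ by defining
\begin{equation}\label{sharp}
U^\sharp=U\ \text{ on }Q,\qquad U^\sharp=b_k+a_kg_k+H_k-\cE_kH_k\ \text{ on }D_k .
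\end{equation}
For $(\lambda,b)=(1,0)$, we denote $U,U^\sharp$ by $T,T^\sharp$. For $\lambda=0$ and $b_j=\delta_{i,j}$, we denote them by $P_i,P_i^\sharp$.

\subsubsection{Main results}
We begin with the mean escape time.

\begin{theorem}\label{th1}
There are $\eta_0,C>0$, depending only on $\Omega$ and $C_0$, with the following property. For every $N\ge1$ and all windows satisfying \eqref{W} and $\eta\le\eta_0$, the system \eqref{sys} has a unique solution, and for all $x\in\Ob$,
\[
e^{-C\Theta}\,T^\sharp(x)\le\E_x[\tau]\le e^{C\Theta}\,T^\sharp(x),\qquad \big|\E_x[\tau]-T^\sharp(x)\big|\le C\min(\Theta,\Lambda).
\]
\end{theorem}

Our principal result concerns the escape location.

\begin{theorem}\label{th2}
Under the assumptions of Theorem \ref{th1}, and with $C$ depending only on $\Omega$ and $C_0$, the following statements hold.
\begin{enumerate}
\item[(i)] For all $i$ and all $x\in\Ob$,
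\[
e^{-C\Theta}\,P_i^\sharp(x)\le\P_x[X_\tau\in\Sigma_i]\le e^{C\Theta}\,P_i^\sharp(x).
\]
\item[(ii)] For all $x\in\Ob$,
\[
\sum_{i=1}^N\big|\P_x[X_\tau\in\Sigma_i]-P_i^\sharp(x)\big|\le C\min(\Theta,\Lambda).
\]
\item[(iii)] For all $i$, all $x\in\Ob\setminus D_i$ and all Borel sets $B\subset\Sigma_i$,
\[
\big|\P_x[X_\tau\in B]-\pp_i(x)\,\nu_i(w_i(B))\big|\le C\eta_iL_i\,\pp_i(x)\,\nu_i(w_i(B)).
\]
\end{enumerate}
\end{theorem}

Some comments are useful here.
\begin{enumerate}
\item[\textbf{(R1)}] For fixed centres, $\Theta=O(|\be|^2)=O(e^{-2/S})$. The relative error in (i) is thus smaller than every power of $S$, however small $\pp_i(x)$ may be.
\item[\textbf{(R2)}] The centres may merge and $N$ may tend to infinity. For arcs, the error in (ii) is at most $C\eta^2\ln(2/\eta)$ for every $N$.
\item[\textbf{(R3)}] For arcs, (iii) says that the escape point, conditioned on its window, follows the arcsine law up to a relative error $O(\eta_i|\ln\eta_i|)$.
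\item[\textbf{(R4)}] The bounds hold at every point, so they can be integrated against any initial distribution.
\end{enumerate}

\subsection{Fixed centres and arbitrary sizes}
In this subsection the windows are the arcs \eqref{arcs}. The centres are fixed, and the constants may depend on them. We let $|\be|\to0$, with \emph{no relation between the $\e_k$}. Recall \eqref{K}, and set $\mathsf G_{jk}=f_k(x_j)$ for $j\ne k$ and $\mathsf G_{kk}=0$.

\begin{corollary}\label{co1}
Uniformly in $x\in\Ob_{\be}$,
\begin{equation}\label{c1a}
\ee(x)=T(x)+O(|\be|^2\ln^2|\be|),\qquad \pp_i(x)=P_i(x)\big(1+O(|\be|^2\ln^2|\be|)\big),
\end{equation}
and
\begin{equation}\label{c1b}
\begin{split}
\pp_i(x)=\frac{K_i}{S}\Big[1&+\sum_kK_k\big(f_k(x)-f_i(x)\big)\\
&+\frac1S\sum_{j,k}K_jK_k(\mathsf G_{ki}-\mathsf G_{kj})\Big]\big(1+O(S^2|\ln S|)\big).
\end{split}
\end{equation}
\end{corollary}

The main term in \eqref{c1b} is that of \cite[Theorem 2]{DLNN}. Since the error is now multiplicative, the formula also covers the open regime $K_i=O(S^\infty)$.

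It also shows that the leveling result of \cite{DLNN} can fail on $\Ob_{\be}$ in this regime. Take $N=2$, $K_1=\exp(-K_2^{-2})$ and $|x-x_1|=K_1$. Then the bracket for $i=1$ is equivalent to $1/K_2$, whereas it tends to $1$ at any fixed point of $\Omega$. The next result gives the equivalent from every starting point.

\begin{corollary}\label{co2}
Uniformly in $x\in Q$,
\[
\pp_i(x)=\frac{K_i}{S}\big(1+O(S)\big),\qquad \ee(x)=\frac{|\Omega|}{\pi S}\big(1+O(S)\big).
\]
Uniformly in $x\in D_k$, with $\xi=K_k\,g_k(w_k(x))\in[0,1]$,
\[
\pp_i(x)=\Big[(1-\xi)\,\delta_{i,k}+\xi\,\frac{K_i}{S}\Big]\big(1+O(S)\big),\qquad \ee(x)=\xi\,\frac{|\Omega|}{\pi S}\big(1+O(S)\big).
\]
\end{corollary}

\subsection{The case of the unit disk}
In the unit disk, $R_k(x)=(1-|x|^2)/4$, so that \eqref{sys} is fully explicit. This setting shows that Theorem \ref{th2}(i) is nearly optimal.

\begin{theorem}\label{th3}
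Let $\Omega$ be the unit disk, let $N\ge2$, and let $\omega>0$ be smaller than an absolute constant. There are configurations of $N$ arcs \eqref{arcs}, indexed by $t\to0$, for which $-1\in Q$, $\eta\to\omega$, $\Theta\to(N-1)\omega^2$ and
\[
\frac{\pp_N(-1)}{P_N(-1)}\longrightarrow\left(\frac{\arcosh(1/\omega)}{\ln(2/\omega)}\right)^{N-1}=\exp\left(-\frac{(N-1)\,\omega^2}{4\ln(2/\omega)}\big(1+O(\omega^2)\big)\right).
\]
\end{theorem}

Thus, in (i), the sum $\Theta$ cannot be replaced by a function of $\eta$ alone, nor by any quantity which is $o(\Theta/|\ln\eta|)$ as $\eta\to0$. We do not determine whether the remaining logarithmic factor can be gained.

\subsection{Organization of the paper}
Section \ref{s2} introduces the intermediate models and proves their comparison principle and the Feynman--Kac formula. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{s3}, Theorem \ref{th3} in Section \ref{s4}, and the corollaries in Section \ref{s5}. From now on $\eta\le\eta_0$. We decrease $\eta_0$ finitely many times, in a way which depends only on $\Omega$ and $C_0$.

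\section{The comparison principle and the Feynman--Kac formula}\label{s2}

\subsection{The windows in conformal coordinates}
Wiener's criterion is invariant under bi-Lipschitz maps, so $F_k$ is regular. Hence $g_k$ and $\cE_k\phi$ are continuous on $\C$, and equal $0$ and $\phi$ respectively on $F_k$. Both are even under reflection.

\begin{lemma}\label{le.chart}
Under \eqref{W},
\begin{equation}\label{mom}
\Big|\ln\frac{\capa F_k}{\gamma_k}\Big|+\Big|\int t\,d\nu_k(t)\Big|\le C\eta_k^2 .
\end{equation}
Moreover, small arcs \eqref{arcs} satisfy \eqref{W} with $c_k=\e_k/2$ and $C_0=C_0(\Omega)$.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_{x_k}$ and $\e=\e_k$, and let $\mathbf t$ be the unit tangent at $x_k$. For $y,y'\in\partial\Omega\cap\overline B(x_k,\e)$, \eqref{jet} gives
\[
|\varphi(y)-\varphi(y')|=|y-y'|\big(1+O(\e^2)\big),\qquad \varphi(y)=(y-x_k)\cdot\mathbf t+O(\e^3).
\]
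So $\varphi$ changes the logarithmic energy $I$ of any probability measure on $\Sigma_k$ by $O(\e^2)$. It follows that
\begin{equation}\label{capcap}
\ln\capa\varphi(\Sigma_k)=\ln\capa\Sigma_k+O(\e^2).
\end{equation}
It also follows that the pullback $\tilde\nu$ of $\nu_k$ to $\Sigma_k$ satisfies $I(\tilde\nu)\le I(\mu_k)+C\e^2$. The potential of $\mu_k$ is constant on $\Sigma_k$, so
\[
I(\tilde\nu-\mu_k)=I(\tilde\nu)-I(\mu_k)\le C\e^2.
\]
Let $\mu$ be a compactly supported signed measure of finite energy and total mass zero. The Dirichlet integral of its potential is $2\pi I(\mu)$. By the Cauchy--Schwarz inequality,
\[
\Big|\int\psi\,d\mu\Big|^2\le\frac{I(\mu)}{2\pi}\int|\nabla\psi|^2\qquad\text{for }\psi\in\mathcal C_c^\infty(\C).
\]
We apply this to $\mu=\tilde\nu-\mu_k$, with $\psi$ equal to $(y-x_k)\cdot\mathbf t$ on $\overline B(x_k,\e)$ and cut off at radius $2\e$. Since $\int|\nabla\psi|^2\le C\e^2$, we get
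\begin{equation}\label{bary}
\int\varphi\,d\tilde\nu=\mathbf t\cdot\int(y-x_k)\,d\mu_k(y)+O(\e^2).
\end{equation}
After rescaling by $\rho d_k$, and since $d_k\le1$, the relations \eqref{W}, \eqref{capcap} and \eqref{bary} give \eqref{mom}.

For an arc, $\varphi(\Sigma_k)$ is a segment with endpoints $\pm\e+O(\e^3)$. Its capacity is $\frac\e2(1+O(\e^2))$ and its midpoint is $O(\e^3)$. The normal component of $y-x_k$ is $O(\e^2)$ on $\Sigma_k$. Hence \eqref{capcap} and \eqref{bary} give \eqref{W}.
\end{proof}

Since $\capa F_k\le\sigma_k/2$, we have $\gamma_k\le C\eta_k$. Expanding $\ln|1-t/w|$ and using \eqref{mom}, we obtain for $|w|\ge2\sigma_k$
\begin{equation}\label{g}
g_k(w)\ge\ln\frac{|w|}{\sigma_k},\qquad \Big|g_k(w)-\ln\frac{|w|}{\gamma_k}\Big|\le C\eta_k^2\big(1+|w|^{-2}\big).
\end{equation}
We fix a smooth radial function $\vartheta:\C\to[0,1]$, equal to $1$ for $|w|\le2$ and to $0$ for $|w|\ge3$. We put $\vartheta_k=\vartheta(w_k)$.

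\subsection{Mixed problems with collapsed windows}
Let $J\subset\{1,\dots,N\}$ be the set of collapsed windows, and set
\[
Z_J=\{x_k:k\in J\}\cup\bigcup_{k\notin J}\Sigma_k,\qquad Q_J=\Ob\setminus\bigcup_{k\in J}\{|w_k|<1\}.
\]
We call a function $u$ \emph{$J$-admissible} if the following conditions hold:
\begin{itemize}
\item[-] $u$ is continuous on $\Ob\setminus\{x_k:k\in J\}$ and of class $\mathcal C^2$ on $\Ob\setminus Z_J$;
\item[-] $\partial_nu=0$ on $\partial\Omega\setminus Z_J$;
\item[-] for each $k\in J$ there is $a_k\in\R$ such that $u(x)-a_k\ln(|x-x_k|/c_k)$ has a finite limit $b_k$ as $x\to x_k$.
\end{itemize}
The \emph{boundary values} of $u$ are the numbers $b_k$ for $k\in J$ and the functions $u|_{\Sigma_k}$ for $k\notin J$. A function which is smooth on $\Ob$ and satisfies the Neumann condition is admissible, with $b_k=u(x_k)$.

Suppose that $k\in J$ and that $-\Delta u=\lambda$ is constant on $\{|w_k|\le4\}$. In the reflected chart we then have
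\begin{equation}\label{loc}
u=a_k\ln\frac{|w|}{\gamma_k}+H(w),\qquad H(0)=b_k,\qquad -\Delta_wH=\lambda(\rho d_k)^2q .
\end{equation}
Here $q=|\varphi_{x_k}'|^{-2}$ takes values in $[1/4,4]$ and has a bounded Lipschitz constant in $w$. The singularity of $H$ at $0$ is removable because $H$ is bounded. Hence $H$ is of class $\mathcal C^2$ and the equation also holds at $0$.

\begin{proposition}\label{pr.comp}
Let $A$ be either empty or one of the sets $A_l$ with $l\notin J$. Let $u$ be $J$-admissible with nonnegative boundary values. Assume that $u\ge0$ on $A$, and that $-\Delta u$ equals a constant $\lambda\ge0$ on $\Omega\setminus A$. Then $u\ge0$ on $Q_J$.
\end{proposition}

\begin{proof}
Suppose that $m=\min_{Q_J}u<0$. We first show that $u>m$ on $\{|w_k|=1\}$ for each $k\in J$.

Put $V=u-a_k\ln(|w|/2)$. Then $V\ge m$ on $|w|=2$, and $V(0)=b_k+a_k\ln(2/\gamma_k)$. Therefore
\[
u(w)=V(w)-\kappa\,\big(V(0)-b_k\big)\quad\text{for }|w|=1,\qquad\text{where }\kappa=\frac{\ln2}{\ln(2/\gamma_k)} .
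\]
In the disk $|w|<2$, the function $V-m$ is the sum of a nonnegative harmonic function and of the Green potential of $\lambda(\rho d_k)^2q$. By Harnack's inequality, the first term is, on $|w|=1$, at least one third of its value at $0$. The second term lies between $1/4$ and $4$ times $\lambda(\rho d_k)^2(1-|w|^2/4)$. Hence
\[
V(w)-m\ge\tfrac3{64}\big(V(0)-m\big)\ge0\qquad\text{for }|w|=1 .
\]
For $\eta_0$ small we have $0<\kappa\le3/64$. Thus $u\ge(1-\kappa)m+\kappa b_k>m$ on $|w|=1$, as claimed.

The compact set $\{x\in Q_J:u(x)=m\}$ therefore avoids these half-circles. It also avoids $A$ and all the windows. By the strong minimum principle, applied after reflection at boundary points, it is open in $\Ob$. This contradicts the connectedness of $\Ob$.
\end{proof}

\begin{lemma}\label{le.ex}
The system \eqref{sys} has a unique solution. If $J\ne\{1,\dots,N\}$ and $f\in\mathcal C^\infty(\Ob)$, there is a unique $J$-admissible solution of $-\Delta u=f$ with any prescribed continuous boundary values.
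\end{lemma}

\begin{proof}
A harmonic $J$-admissible function with zero boundary values vanishes on $Q_J$, by Proposition \ref{pr.comp}. By analyticity it vanishes identically, and so do its coefficients $a_k$. This gives uniqueness.

The system \eqref{sys} says exactly that $U=\chi+\sum_ka_kf_k$ solves $-\Delta U=\lambda$ with boundary values $b$, all windows being collapsed. It is square and injective, hence invertible.

Now let $l\notin J$. We first note that continuous data on $\Sigma'=\bigcup_{k\notin J}\Sigma_k$ have a unique continuous extension to $\Ob$ which is harmonic and satisfies the Neumann condition off $\Sigma'$. To see this, glue two copies of $\Ob$ along $\partial\Omega$, using the reflected charts $\varphi_z$. On the resulting compact Riemann surface, every boundary point of the complement of $\Sigma'$ is regular. Perron's method thus solves the Dirichlet problem there. The solution is symmetric by uniqueness, so it is smooth up to $\partial\Omega\setminus\Sigma'$ and satisfies the Neumann condition.

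Given $a\in\R^J$, let $u_0=\sum_{k\in J}a_kf_k+\beta\vartheta_lg_l$. In $\Omega$, the function $\Delta u_0$ agrees with an element of $\mathcal C^\infty(\Ob)$ whose integral is $-\pi(\beta+\sum_{k\in J}a_k)$. Choose $\beta$ so that $\int_\Omega(f+\Delta u_0)=0$. Add to $u_0$ the smooth mean-zero solution of the Neumann problem $-\Delta u_1=f+\Delta u_0$. Then correct the values on $\Sigma'$ by the extension above.

This produces a $J$-admissible solution $u_a$ with the required values on $\Sigma'$. The map $a\mapsto(b_k(u_a))_{k\in J}$ is affine, and its linear part is injective by the first paragraph. It is therefore onto.
\end{proof}

\subsection{The Feynman--Kac formula}
The next statement is proved as in \cite[Section 2]{DLNN}.

\begin{proposition}\label{pr.FK}
If $u$ is $\emptyset$-admissible and $-\Delta u=\lambda$ is constant, then $u(x)=\lambda\E_x[\tau]+\E_x[u(X_\tau)]$ for all $x\in\Ob$.
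\end{proposition}

\begin{proof}
Let $\tau_r$ be the hitting time of the closed $r$-neighbourhood of the windows. It\^o's formula gives
\[
u(x)=\lambda\E_x[t\wedge\tau_r]+\E_x[u(X_{t\wedge\tau_r})].
\]
Applied to the bounded solution with $\lambda=1$ and zero boundary values, this shows that $\E_x[\tau]<\infty$, since $\tau_r\uparrow\tau$ as $r\downarrow0$. For general $u$, let $t\to\infty$ and $r\to0$, and use the continuity of $u$ on $\Ob$.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2} via the replacement method}\label{s3}

\subsection{The local corrector}
Let $u$ be $J$-admissible with $-\Delta u=\lambda\ge0$, and let $k\in J$. With the notation of \eqref{loc}, define
\[
m_k(u)=\osc_{A_k}u+\lambda d_k^2,\qquad v_k=a_k\Big(g_k-\ln\frac{|w|}{\gamma_k}\Big)-\cE_k(H-b_k).
\]
The function $v_k$ is even and harmonic on $\{|w|>\sigma_k\}\cup\{\infty\}$. On $D_k$ we have
\[
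u+v_k=b_k+a_kg_k+H-\cE_kH .
\]
Consequently, $u+\vartheta_kv_k$ is $(J\setminus\{k\})$-admissible. It equals $b_k$ on $\Sigma_k$, and its other boundary values are those of $u$. Its Laplacian is $-\lambda$ outside $A_k$.

\begin{lemma}\label{le.v}
One has $|a_k|\le Cm_k(u)$, and
\begin{align}
|v_k(w)|&\le C\,m_k(u)\,\eta_k^2\big(1+|w|^{-2}\big)&&\text{for }|w|\ge2\sigma_k,\label{v}\\
|H-\cE_kH|(w)&\le C\,m_k(u)\max(|w|,\sigma_k)\min(1,g_k(w))&&\text{for }|w|\le2.\label{HH}
\end{align}
If moreover $u\ge0$ on $Q_J$, then $m_k(u)\le C\min_{A_k}u$.
\end{lemma}

\begin{proof}
Write $m=m_k(u)$ and $\sigma=\sigma_k$. By \eqref{loc}, the means of $H$ on the circles of radii $2$ and $3$ differ by $O(\lambda d_k^2)$. Those of $u$ differ by at most $m$. Hence $|a_k|\le Cm$. The oscillation of $H$ on $|w|=3$ is at most $m$, so the maximum principle and the interior Schauder estimate give
\[
|\nabla H|+|\nabla^2H|\le Cm\qquad\text{on }|w|\le2 .
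\]

In particular $|H-b_k|\le Cm\sigma$ on $F_k$, and the same bound holds everywhere for $\cE_k(H-b_k)$. By Taylor's formula and \eqref{mom}, the value of this function at infinity is
\[
\int(H-b_k)\,d\nu_k=\partial_1H(0)\int t\,d\nu_k(t)+O(m\sigma^2)=O(m\eta_k^2).
\]
It is harmonic on $\{|w|>\sigma\}\cup\{\infty\}$, so for $|w|\ge2\sigma$ it differs from this value by at most $Cm\sigma^2/|w|$. Together with \eqref{g}, this proves \eqref{v}.

The same bounds give $|H-\cE_kH|\le Cm\max(|w|,\sigma)$ on $|w|\le2$. For $|w|\ge2\sigma$ this implies \eqref{HH}, since $g_k\ge\ln2$ there. For $|w|<2\sigma$, consider
\[
C_1m\sigma g_k-C_2m(\operatorname{Im}w)^2\pm(H-\cE_kH).
\]
This function vanishes on $F_k$. For $C_2$ large it is superharmonic off $F_k$, and for $C_1$ large it is then nonnegative on $|w|=2\sigma$. It is thus nonnegative in the disk, which completes the proof of \eqref{HH}.

Finally, assume that $u\ge0$ on $Q_J$. On the annulus $1<|w|<4$, the function $u$ is the sum of a nonnegative harmonic function and of the Green potential of $\lambda(\rho d_k)^2q$. On $A_k$, the first term satisfies Harnack's inequality, and the second is comparable to $\lambda d_k^2$. Hence $\max_{A_k}u+\lambda d_k^2\le C\min_{A_k}u$.
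\end{proof}

\subsection{The error created by the cutoff}
The cutoff creates a source of total mass zero. This is why the next estimate loses no logarithm.

\begin{lemma}\label{le.W}
Let $k\notin J$. Let $v$ be even and harmonic on $\{|w|>\sigma_k\}\cup\{\infty\}$, and put $\|v\|=\sup_{|w|\ge1}|v|$. Let $h$ equal $\Delta(\vartheta_kv)$ on $A_k$ and $0$ elsewhere. Then the $J$-admissible solution of $\Delta W=h$ with zero boundary values satisfies $|W|\le C\|v\|$ on $Q_J$.
\end{lemma}

\begin{proof}
Let $W_0=v(\infty)+(\vartheta_k-1)v$. This function is smooth, even and bounded by $2\|v\|$, and $\Delta W_0=h$ on the chart. It is harmonic at infinity, so its flux through large circles vanishes. By evenness, $\int_\Omega h=0$.

Let $\vartheta_*$ be a fixed smooth function of $|\varphi_{x_k}|$, equal to $1$ below $r_0/2$ and to $0$ above $3r_0/4$. The function $W_0$ is harmonic where $|\varphi_{x_k}|>3r_0/10$. The interior gradient estimate therefore gives
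\[
\Delta(\vartheta_*W_0)=h+h',\qquad |h'|\le C\|v\| .
\]
Since $\vartheta_*W_0$ satisfies the Neumann condition, $\int_\Omega h'=0$. Let $W_1$ be the mean-zero solution of the Neumann problem $\Delta W_1=h'$. The $H^2$ estimate and the Sobolev embedding give $|W_1|\le C\|v\|$.

Thus $W_2=\vartheta_*W_0-W_1$ is smooth on $\Ob$, satisfies the Neumann condition and $\Delta W_2=h$, and is bounded by $C\|v\|$. The function $W-W_2$ is harmonic and $J$-admissible, with boundary values bounded by $C\|v\|$. We conclude by comparing it with constants, using Proposition \ref{pr.comp}.
\end{proof}

\subsection{Restoring one window}
Fix $\lambda\ge0$ and $b\in[0,\infty)^N$. Let $u^J$ be the $J$-admissible solution of $-\Delta u=\lambda$ whose $k$-th boundary value is the constant $b_k$. By Proposition \ref{pr.comp}, $u^J\ge0$ on $Q_J$. The two extreme cases are
\[
u^{\{1,\dots,N\}}=U,\qquad u^\emptyset=\lambda\ee+\sum_kb_k\pp_k,
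\]
the second by Proposition \ref{pr.FK}.

\begin{proposition}\label{pr.swap}
Let $k\in J$ and $J'=J\setminus\{k\}$, and let $v_k$ be the corrector of $u^J$. Then
\[
\big|u^J+\mathbf 1_{D_k}v_k-u^{J'}\big|\le C\eta_k^2\,u^{J'}\qquad\text{on }Q_{J'} .
\]
\end{proposition}

\begin{proof}
Let $M=\min_{A_k}u^J$. By Lemma \ref{le.v}, $\|v_k\|\le C\eta_k^2M$. The function
\[
W=u^J+\vartheta_kv_k-u^{J'}
\]
is the one given by Lemma \ref{le.W} for $J'$ and $v=v_k$. Hence $|W|\le C\eta_k^2M$ on $Q_{J'}$.

On $A_k$ we deduce that $u^{J'}\ge(1-C\eta_k^2)M\ge M/2$. Therefore
\[
|W|+|v_k|\le C_1\eta_k^2\,u^{J'}\qquad\text{on }A_k .
\]
Proposition \ref{pr.comp} now applies to $C_1\eta_k^2u^{J'}\pm W$, with $A=A_k$. It gives $|W|\le C_1\eta_k^2u^{J'}$ on all of $Q_{J'}$. Since $\vartheta_k-\mathbf 1_{D_k}$ vanishes outside $A_k$, the result follows.
\end{proof}

\subsection{End of the proofs of Theorems \ref{th1} and \ref{th2}}
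The solvability of \eqref{sys} is part of Lemma \ref{le.ex}.

\subsubsection{The relative bounds}
Fix $x\in\Ob$. We remove the indices one at a time from $\{1,\dots,N\}$. If $x$ belongs to some $D_k$, we remove that index first. Otherwise the order is arbitrary. After each removal, $x$ belongs to $Q_{J'}$.

At the first step, $u^J+\mathbf 1_{D_k}v_k$ equals $U^\sharp$ at $x$. At each later step, $x\notin D_k$, so no corrector appears. By Proposition \ref{pr.swap}, the step which removes $k$ changes the value at $x$ by a factor in $[e^{-C\eta_k^2},e^{C\eta_k^2}]$. Multiplying these factors, we obtain
\[
e^{-C\Theta}\,U^\sharp(x)\le u^\emptyset(x)\le e^{C\Theta}\,U^\sharp(x).
\]
This proves the first estimate of Theorem \ref{th1} and Theorem \ref{th2}(i).

\subsubsection{The additive bounds}
By the maximum principle, $\pp_k\ge1-g_k/\min_{|w|=4}g_k$ on $\{|w_k|\le4\}$. With \eqref{g}, this gives
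\begin{equation}\label{low}
CL_k\,\pp_k\ge1\qquad\text{on }A_k .
\end{equation}
Let $v$ and $W$ be as in Lemma \ref{le.W}, with $J=\emptyset$. Applying Proposition \ref{pr.comp} to $C\|v\|L_k\pp_k\pm W$, we get
\begin{equation}\label{Wp}
|W|+\mathbf 1_{A_k}|v|\le C\|v\|\min(1,L_k\pp_k)\qquad\text{on }\Ob .
\end{equation}

Now let $v_1,\dots,v_N$ be the correctors of $U$, and let $W_1,\dots,W_N$ be the corresponding functions $W$. By uniqueness,
\[
U+\sum_k\vartheta_kv_k-u^\emptyset=\sum_kW_k .
\]
Using \eqref{v}, \eqref{Wp} and $\sum_k\pp_k=1$, we obtain
\begin{equation}\label{add}
|U^\sharp-u^\emptyset|\le C\sum_k\eta_k^2\,m_k(U)\min(1,L_k\pp_k)\le C\min(\Theta,\Lambda)\max_km_k(U).
\end{equation}

Take $\lambda=0$, and let $b$ be the indicator of a set $I$ of indices. Then $0\le U\le1$ on $Q_{\{1,\dots,N\}}$, so $m_k(U)\le1$. Moreover $U^\sharp=\sum_{i\in I}P_i^\sharp$ by linearity. We apply \eqref{add} at $x$ to $I=\{i:\pp_i(x)>P_i^\sharp(x)\}$ and to its complement. This proves Theorem \ref{th2}(ii).

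Take next $U=T$. The mean of $T$ on $|w_k|=1$ is nonnegative. It is at most $a_k\ln(1/\gamma_k)$, because $H_k$ is superharmonic and $H_k(0)=0$. Hence $a_k\ge0$, and so $\sum_k|a_k|=|\Omega|/\pi$.

On $A_k$ we have $\rho d_k\le|x-x_k|\le6\rho d_k$, and $|x-x_j|/|x_k-x_j|\in[3/4,5/4]$ for $j\ne k$. Thus $\osc_{A_k}f_j\le C$ for all $j$ and $k$, which gives in general
\begin{equation}\label{ma}
m_k(U)\le C\sum_j|a_j|+\lambda .
\end{equation}
In particular $m_k(T)\le C$, and \eqref{add} completes the proof of Theorem \ref{th1}.

\subsubsection{The law of the escape point}
Let $\phi\ge0$ be continuous on $F_i$. Put $\beta=\int\phi\,d\nu_i$ and $v=\cE_i\phi-\beta$. The function $\cE_i\phi$ is nonnegative and harmonic on $\{|w|>\sigma_i\}\cup\{\infty\}$, and equals $\beta$ at infinity. Harnack's inequality gives $\|v\|\le C\eta_i\beta$.

Let $W$ be given by Lemma \ref{le.W} with $k=i$ and $J=\emptyset$. The function $\beta\pp_i+\vartheta_iv-W$ is harmonic and $\emptyset$-admissible. It equals $\phi\circ w_i$ on $\Sigma_i$ and $0$ on the other windows. By Proposition \ref{pr.FK} and \eqref{Wp}, for $x\notin D_i$,
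\[
\Big|\E_x\big[\phi(w_i(X_\tau));\,X_\tau\in\Sigma_i\big]-\beta\,\pp_i(x)\Big|\le C\eta_iL_i\,\beta\,\pp_i(x).
\]
These are two inequalities between finite measures, valid for all continuous $\phi\ge0$. They therefore hold on Borel sets. This proves Theorem \ref{th2}(iii). \qed

\section{Proof of Theorem \ref{th3}}\label{s4}
In this section the constants depend on $N$ and $\omega$, and $\ell=\ln(1/t)$.

\subsection{The configuration}
The map $\Phi(z)=(2+iz)/(2-iz)$ sends the upper half-plane onto the disk, with $|\Phi'(0)|=1$ and $\Phi(\infty)=-1$. Let
\[
I_k=\big[(1-\omega)t^k,(1+\omega)t^k\big],\qquad \Sigma_k=\Phi(I_k),\qquad 1\le k\le N .
\]
These windows are arcs of the form \eqref{arcs}. Their parameters satisfy
\[
y_k:=\Phi^{-1}(x_k)=t^k(1+O(t)),\qquad c_k^*:=\frac{c_k}{|\Phi'(y_k)|}=\frac\omega2\,t^k(1+O(t)).
\]
We have $d_k\sim t^k$ for $k<N$, and $d_N\sim t^{N-1}$. So $\eta_k\to\omega$ for $k<N$, $\eta_N\to0$, and $-1\in Q$.

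We treat two cases together:
\begin{itemize}
\item[(a)] $u=\pp_N\circ\Phi$ and $\mathsf g=\arcosh(1/\omega)$;
\item[(b)] $u=P_N\circ\Phi$ and $\mathsf g=\ln(2/\omega)$.
\end{itemize}
In both cases we extend $u$ to the Riemann sphere by reflection. It suffices to prove that
\begin{equation}\label{goal}
u(\infty)\sim(\mathsf g/\ell)^{N-1}\qquad\text{as }t\to0 .
\end{equation}

Let $\Gamma_k=\{|z|=t^{k+1/2}\}$ for $0\le k\le N$. On these circles, $|u|+|z||\nabla u|=O(\ell)$. In case (a) this holds because $0\le u\le1$. In case (b), $u=u(\infty)+\sum_ka_k\ln|z-y_k|$, where $0\le u(\infty)\le1$ by Proposition \ref{pr.comp} and $|a_k|\le C$ by Lemma \ref{le.v}.

For $r$ near the radius of $\Gamma_k$, the mean of $u$ on $|z|=r$ is an affine function of $\ln r$. We denote this affine function by $M_k(r)$ and its slope by $-s_k$. Since $u$ is harmonic at $\infty$ and at $0$, we have $s_0=s_N=0$ and $M_0\equiv u(\infty)$.

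\subsection{A recurrence for the fluxes}
In case (a), let $G_k^\infty$ and $G_k^0$ be the Green functions of the complement of $I_k$, with poles at $\infty$ and $0$. In case (b), let
\[
G_k^\infty(z)=\ln\frac{|z-y_k|}{c_k^*},\qquad G_k^0(z)=\ln\frac{y_k|z-y_k|}{c_k^*|z|} .
\]
In both cases $G_k^\infty(0)=G_k^0(\infty)=\mathsf g+O(t)$. By scaling, there are $\alpha_k,\beta_k>0$ with $\ln\alpha_k,\ln\beta_k=-k\ell+O(1)$ such that
\begin{align*}
G_k^\infty&=\ln(|z|/\alpha_k)+O(\sqrt t),& G_k^0&=\mathsf g+O(\sqrt t)&&\text{on }\Gamma_{k-1},\\
G_k^\infty&=\mathsf g+O(\sqrt t),& G_k^0&=\ln(\beta_k/|z|)+O(\sqrt t)&&\text{on }\Gamma_k .
\end{align*}
The remainders remain $O(\sqrt t)$ after applying $|z|\nabla$.

We apply Green's second identity to $u-\delta_{k,N}$ and each of these two functions, in the region between $\Gamma_k$ and $\Gamma_{k-1}$. The window gives no contribution, for the following reasons. In case (a), after composition with a Joukowski map, both functions vanish on the unit circle and are smooth up to it. In case (b), both are a multiple of $\ln(|z-y_k|/c_k^*)$ plus a harmonic function vanishing at $y_k$. We obtain
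\begin{align}
M_{k-1}(\alpha_k)&=\delta_{k,N}+\mathsf g\,s_k+O(t^{1/3}),&&1\le k\le N,\label{r1}\\
M_k(\beta_k)&=-\mathsf g\,s_{k-1}+O(t^{1/3}),&&1\le k\le N-1 .\label{r2}
\end{align}
Now $M_k(\alpha_{k+1})-M_k(\beta_k)=s_k\ln(\beta_k/\alpha_{k+1})$. Subtracting \eqref{r2} from \eqref{r1} at index $k+1$ thus gives
\[
(\ell+O(1))\,s_k-\mathsf g\,(s_{k-1}+s_{k+1})=\delta_{k,N-1}+O(t^{1/3}),\qquad 1\le k\le N-1 .
\]
The matrix of this tridiagonal system has determinant equivalent to $\ell^{N-1}$, and its inverse has norm $O(1/\ell)$. The $(1,N-1)$ entry of the inverse is $\mathsf g^{N-2}$ divided by the determinant. Hence $s_1\sim\mathsf g^{N-2}\ell^{1-N}$, and \eqref{r1} with $k=1$ gives \eqref{goal}.

The last equality in Theorem \ref{th3} follows from $\arcosh(1/\omega)=\ln(2/\omega)-\omega^2/4+O(\omega^4)$. \qed

\section{Proofs of Corollaries \ref{co1} and \ref{co2}}\label{s5}
The constants now depend on the centres, and $\Theta=O(|\be|^2)=O(S^\infty)$.

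Let $\mathsf K=\operatorname{diag}(K_1,\dots,K_N)$ and $\mathbf 1=(1,\dots,1)^{\mathsf T}$. Since $\ln c_j=-1/K_j$, the last $N$ equations of \eqref{sys} read
\begin{equation}\label{fix}
a=\mathsf K(\chi\mathbf 1-b+\mathsf Ga).
\end{equation}
For small $S$, the solution is therefore given by a convergent series:
\[
\mathsf M=\sum_{n\ge0}(\mathsf{KG})^n\mathsf K,\qquad a=\mathsf M(\chi\mathbf 1-b),\qquad \chi=\frac{\lambda|\Omega|/\pi+\mathbf 1^{\mathsf T}\mathsf Mb}{\mathbf 1^{\mathsf T}\mathsf M\mathbf 1}.
\]
The $i$-th column of $\mathsf M$ is divisible by $K_i$, and its entries add up to
\[
K_i\Big(1+\sum_kK_k\mathsf G_{ki}+O(S^2)\Big).
\]

For $P_i$ we deduce that
\begin{equation}\label{chi}
\chi=\frac{K_i}{S}\Big(1+\frac1S\sum_{j,k}K_jK_k(\mathsf G_{ki}-\mathsf G_{kj})+O(S^2)\Big),
\end{equation}
and that $|a|=O(K_i)$. Then \eqref{fix} and \eqref{ma} give
\begin{equation}\label{aP}
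a_k=K_k\Big(\frac{K_i}{S}-\delta_{i,k}+O(K_i)\Big),\qquad m_k(P_i)=O(K_i).
\end{equation}
For $T$ we find in the same way
\begin{equation}\label{aT}
\chi=\frac{|\Omega|}{\pi S}+O(1),\qquad a_k=K_k\Big(\frac{|\Omega|}{\pi S}+O(1)\Big),\qquad m_k(T)=O(1).
\end{equation}

\subsection{Proof of Corollary \ref{co1}}
On $\Ob_{\be}$ we have
\[
\sum_kK_k|f_k|\le C\sum_kK_k|\ln K_k|\le CS|\ln S| .
\]
Let $\mathcal B$ denote the bracket in \eqref{c1b}. By \eqref{chi} and \eqref{aP},
\[
P_i=\frac{K_i}{S}\big(\mathcal B+O(S^2|\ln S|)\big).
\]
Since $f_i$ is bounded above, $\mathcal B\ge1-CS|\ln S|\ge1/2$. Thus \eqref{c1b} holds for $P_i$ in place of $\pp_i$, and $P_i\ge K_i/(4S)$.

On $D_k\cap\Ob_{\be}$ we have $|w_k|\ge K_k/C\ge2\sigma_k$. By \eqref{v},
\[
|U^\sharp-U|\le C\,m_k(U)\,\frac{\e_k^2}{K_k^2}\le C\,m_k(U)\,|\be|^2\ln^2|\be| .
\]
We combine this with \eqref{aP}, \eqref{aT} and Theorems \ref{th1} and \ref{th2}(i). This gives \eqref{c1a}, and hence \eqref{c1b}. \qed

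\subsection{Proof of Corollary \ref{co2}}
On $Q$ the functions $f_k$ are bounded, so the result follows from \eqref{chi}, \eqref{aP}, \eqref{aT} and the relative bounds of Theorems \ref{th1} and \ref{th2}.

Let $x\in D_k$. By \eqref{mom} and $\rho\le1/40$, we have $0\le g_k\le\ln(3/\capa F_k)\le1/K_k$, that is, $\xi\in[0,1]$. We claim that
\[
\max(|w|,\sigma_k)\min(1,g_k)\le C\xi .
\]
For $|w|\le\sqrt{\sigma_k}$ this holds because $\sqrt{\sigma_k}\le CK_k$. For $|w|\ge\sqrt{\sigma_k}$ it holds because \eqref{g} gives $\xi\ge1/C$.

By \eqref{sharp} and \eqref{HH}, we therefore have $U^\sharp=b_k+\xi\big(a_k/K_k+O(m_k(U))\big)$. With \eqref{aP} and \eqref{aT}, this becomes
\[
P_i^\sharp=(1-\xi)\,\delta_{i,k}+\xi\,\frac{K_i}{S}\big(1+O(S)\big),\qquad T^\sharp=\xi\,\frac{|\Omega|}{\pi S}\big(1+O(S)\big).
\]
Both terms in $P_i^\sharp$ are nonnegative, so the factor $1+O(S)$ can be applied to their sum. The relative bounds of Theorems \ref{th1} and \ref{th2} conclude the proof. \qed

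\end{document}
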